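\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\qb}{\bar{\mathfrak{q}}}
\newcommand{\ub}{\bar{\mathfrak{u}}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\LP}{\mathbf{L}\Pi}
\newcommand{\CH}{\mathsf{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}[1]{\tfrac{#1}{2}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
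\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title{Big and higher theta liftings of tempered representations of $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe determined when the theta lift of a tempered representation $\pi$ of $\U(p,q)$ to $\U(r,s)$ is nonzero. We extend this result to all homological degrees. For every tempered $\pi$, every $(r,s)$ and every $i$, we compute the $i$-th derived functor of the big theta lift, including its composition factors and its lattice of submodules. For an arbitrary irreducible $\pi$, we decide whether some derived functor is nonzero, provided that the infinitesimal character on the larger group is regular and integral.
\end{abstract}

\maketitle

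\section{Introduction}
The big theta lift is the first of a sequence of derived functors. In \S\ref{s.problem} we pose the non-vanishing problem for the whole sequence, and in \S\ref{s.results} we describe our answer. In \S\ref{s.method} we compare it with the non-archimedean case and outline the proof.

\subsection{The problem}\label{s.problem}
Let $\omega$ be the Fock model of the Weil representation of the dual pair $(\U(p,q),\U(r,s))$. Throughout the paper we put
\[
n=p+q,\qquad m=r+s,\qquad k=n-m .
\]
For an irreducible genuine $(\g,K)$-module $\pi$ of $\U(p,q)$, set
\[
\Theta^i_{r,s}(\pi)=H_i(\g,K;\omega\otimes\pi^\vee).
\]
This is a Harish-Chandra module for $\U(r,s)$, and its linear dual is $\Ext^i_{\g,K}(\omega,\pi)$. The module $\Theta^0_{r,s}(\pi)$ is the big theta lift. By Howe \cite{Ho}, it is zero or has a unique irreducible quotient $\theta_{r,s}(\pi)$.

\begin{problem}\label{prob}
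\begin{enumerate}
\item Decide for which $(r,s)$ and $i$ the module $\Theta^i_{r,s}(\pi)$ is nonzero.
\item Describe this module.
\end{enumerate}
\end{problem}

For tempered $\pi$ and $i=0$, part (1) is the main theorem of Atobe \cite[Theorem 4.2]{At}. It assumed the local Gan--Gross--Prasad conjecture, which Xue \cite{X} later proved. Extending work of Li \cite{Li} and Paul \cite{P}, Ichino \cite{I} then identified the quotient $\theta_{r,s}(\pi)$ by a global argument.

Less is known about the big lift itself and about $i>0$. Loke--Ma \cite{LM} proved an irreducibility theorem for big lifts of unitary representations in the stable range. Geng--Wu \cite{GW1} proved that $\theta_{r,s}(\pi)$ occurs only once in $\Theta^0_{r,s}(\pi)$. The study of higher lifts was begun by Adams--Prasad--Savin \cite{APS}. Over archimedean fields, Geng--Xue \cite{GX} showed that the smooth higher lifts have finite length, and Geng--Wu \cite{GW2} studied them for pairs of type II.

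\subsection{Results}\label{s.results}
We solve both parts of Problem \ref{prob} for all tempered $\pi$. Infinitesimal characters below are those of genuine representations, as in \cite{P}.

\begin{thm}[Theorem \ref{main}]\label{intro.main}
Let $\pi$ be an irreducible tempered representation of $\U(p,q)$.
\begin{enumerate}
\item If $m\ge n$, then $\Theta^i_{r,s}(\pi)=0$ for $i>0$, and $\Theta^0_{r,s}(\pi)$ is an explicit induced module, which is zero or irreducible.
\item Let $m<n$. For $1\le t\le k$, let $n_t$ be the multiplicity of $\half{k+1}-t$ in the infinitesimal character of $\pi$. If some $n_t$ is zero, all $\Theta^i_{r,s}(\pi)$ vanish. Otherwise put
\[
\EE=\{t\mid n_t\text{ is even}\},\qquad \OO=\{t\mid n_t\text{ is odd and }n_t\ge3\}.
\]
Then the modules $\Theta^i_{r,s}(\pi)$, for all $i$ and all $r+s=m$, have $2^{\#\EE}$ indecomposable summands in total. Each summand has $2^{\#\OO}$ distinct tempered composition factors. Its signature, degree, composition factors and submodules are given by closed formulas.
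\end{enumerate}
\end{thm}

The main content is (2); part (1) starts the induction that proves it. The non-vanishing criterion in each degree is Corollary \ref{nonvan}.

In the examples, a limit of discrete series is written as a word. Its letters are the entries of the Harish-Chandra parameter in decreasing order, each with a sign recording whether it belongs to $\U(p)$ or to $\U(q)$; see \S\ref{s.words}.

\begin{example}
Let $\pi$ be the representation $(0,+)(0,-)(0,+)$ of $\U(2,1)$. Its big theta lift to $\U(1,1)$ is a non-split extension of $(0,+)(0,-)$ by $(0,-)(0,+)$. More generally, let each of $\half{k-1},\half{k-3},\dots,-\half{k-1}$ occur three times, with signs $+-+$. This gives a tempered representation of $\U(2k,k)$ whose big theta lift to $\U(k,k)$ is indecomposable of length $2^k$.
\end{example}

\begin{example}
Let $D^\pm=(\half1,\pm)(-\half1,\mp)$ be the two discrete series of $\U(1,1)$ with trivial infinitesimal character. Consider the representations
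\[
\pi_1=(\half1,+)(\half1,-)(-\half1,-)(-\half1,+),\qquad
\pi_2=(\half1,+)(\half1,-)(-\half1,+)(-\half1,-)
\]
of $\U(2,2)$. Their nonzero lifts to $\U(1,1)$ are
\[
\Theta^0_{1,1}(\pi_1)=D^+,\qquad \Theta^2_{1,1}(\pi_1)=D^-,\qquad \Theta^1_{1,1}(\pi_2)=D^+\oplus D^- .
\]
So a tempered representation can have lifts in several degrees, and a higher lift can have more than one irreducible quotient.
\end{example}

For non-tempered $\pi$ we answer a weaker question. Assume that the infinitesimal character on the larger group is regular and integral. Theorem \ref{reg} then gives a single inequality in the Langlands parameter of $\pi$ that decides whether $\Theta^i_{r,s}(\pi)\neq0$ for some $i$. No unitarity is assumed. We do not determine the individual $\Theta^i_{r,s}(\pi)$ for a general non-tempered $\pi$.

\subsection{The non-archimedean case, and the method}\label{s.method}
Over $p$-adic fields, irreducibility of big lifts was studied in \cite{AG,CZ}. For symplectic--even orthogonal pairs, a reducible big lift of a tempered representation has length two \cite{Mu}. Reducibility there is also caused by an odd multiplicity greater than one in the $L$-parameter. In the real case each $t\in\OO$ contributes a factor of two, so the length is unbounded.

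Our main tool is an analogue of Kudla's filtration \cite{Ku} for a $\theta$-stable parabolic subalgebra (Proposition \ref{stable}). It includes the boundary term, which produces the higher lifts. Its proof transports a Weyl algebra action through a derived functor, following an idea of Enright--Wallach \cite{EW}. For earlier links between theta lifts and derived functor modules, see \cite{Li,Ma}. We also need a version for real parabolic subgroups (Proposition \ref{real}). It is an algebraic counterpart of the filtration of \cite{GX} and of the induction principle of \cite{P}. The submodule lattices are obtained by applying Howe duality to auxiliary lifts with $k=0$ or $1$. Theorem \ref{reg} reduces to standard modules, as Droschl \cite{D} does for ladder representations. All proofs are local, and none uses the Gan--Gross--Prasad conjecture.

\subsection*{Organization of this paper}
Section \ref{s.rep} recalls the classification of representations, and Section \ref{s.theta} proves the two induction principles. The results are stated in Section \ref{s.main} and proved in Sections \ref{s.proof} and \ref{s.reg}.

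\subsection*{Notation}
We realize $\U(p,q)$ by attaching signs $\ep_1,\dots,\ep_n$, of which $p$ are $+$, to the standard basis of $\C^n$. Thus $\g=\mathfrak{gl}_n$ with matrix units $E_{ij}$, and $\kk$ is spanned by the $E_{ij}$ with $\ep_i=\ep_j$. Primes indicate the corresponding objects for $\U(r,s)$.

A \emph{module} is a $(\g,K)$-module twisted by $\det^c$ for some $c\in\half1\Z$; we suppress the double covers. We write $Z^C$ for the twist of $Z$ by $X\mapsto-{}^tX$. If $\pi$ is irreducible, then $\pi^C\cong\pi^\vee$ \cite{Ad}.

Complexes are graded homologically, and $Z[d]$ is a module $Z$ placed in degree $d$. An object $Y$ of a derived category is \emph{built from} $Y_1,\dots,Y_N$ if there are maps $0=F_0\to\dots\to F_N=Y$ with cones $Y_1,\dots,Y_N$. Suppose that $Y_j=M_j[d_j]$, where the $M_j$ have finite length and no two share a composition factor. Then all connecting maps vanish, so $H_i(Y)$ has an increasing filtration whose quotients are the $M_j$ with $d_j=i$.

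\section{Representations of $\U(p,q)$}\label{s.rep}

\subsection{Derived functors}
For a pair $(\h,M)$, let $\CH(\h,M;Y)$ be the standard complex computing $H_*(\h,M;Y)$. For $M\subset K$, let $\LP$ be the derived Bernstein functor from $(\g,M)$-modules to $(\g,K)$-modules, with homology $\Pi_j$. We use the following formal properties \cite[Chapters II, III]{KV}.
\begin{enumerate}
\item[(F1)] For a $(\g,K)$-module $Y$, a subpair $(\h,M)$ and an $(\h,M)$-module $X$,
\[
\CH(\g,K;Y\otimes\LP(U(\g)\otimes_\h X))\simeq\CH(\h,M;Y\otimes X).
\]
\item[(F2)] The functors $\Pi_j$ can be computed on $(\kk,M)$-modules. For a $K$-module $Y$ there is a natural isomorphism $\Pi_j(Y\otimes X)\cong Y\otimes\Pi_j(X)$, compatible with tensor products in $Y$. The action of $\g$ on $\Pi_j(X)$ is obtained by applying $\Pi_j$ to $\g\otimes X\to X$.
\item[(F3)] If two pairs act on one space and the actions commute, then the functors $\LP$, $\CH$ and $U(\g)\otimes_\h-$ for one pair commute with those for the other.
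\end{enumerate}

\subsection{Cohomological induction and words}\label{s.words}
Divide $\{1,\dots,n\}$ into consecutive blocks of sizes $l_1,\dots,l_b$. Let $\qb$ be the block lower triangular subalgebra, with nilradical $\ub$. For modules, or complexes, $Z_j$ of the unitary groups of the blocks, put
\[
Z_1\times\dots\times Z_b=\LP\Big(U(\g)\otimes_{\qb}\mathop{\boxtimes}_j\,(Z_j\otimes{\det}^{\rho_j})\Big)[-\dim(\ub\cap\kk)],
\qquad 2\rho_j=\sum_{i>j}l_i-\sum_{i<j}l_i .
\]
This is normalized cohomological induction, with the usual degree moved to zero. The product is associative by induction in stages \cite[Chapter XI]{KV}. It commutes with twists by $\det^c$, and $(Z_1\times Z_2)^C=Z_2^C\times Z_1^C$.

A \emph{letter} $(\lam,\ep)$, of \emph{value} $\lam\in\half1\Z$ and sign $\ep$, is the character $\lam$ of $\U(1,0)$ if $\ep=+$, and of $\U(0,1)$ if $\ep=-$. A \emph{word} $w$ is a sequence of letters whose values are weakly decreasing and congruent modulo $\Z$. We write $[w]$ for the product of its letters, and $\bar w$ for $w$ with all signs reversed. A \emph{level} of $w$ is the subword of all letters with a given value. We call $w$ \emph{reduced} if the signs alternate within each level.
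\begin{enumerate}
\item[(C1)] If $w$ is not reduced, then $[w]=0$. The map $w\mapsto[w]$ is a bijection from reduced words to irreducible limits of discrete series, placed in degree zero. The values of $w$ form the infinitesimal character of $[w]$. See \cite{KZ} and \cite[\S XI.8]{KV}.
\item[(C2)] Let $A$ have values $\ge0$, let $B$ have values $\le0$, and let $\1$ be the trivial representation of some $\U(r_0,s_0)$. Then $[A]\times\1\times[B]$ is a module $A_{\mathfrak q}(\lam)$ in the weakly fair range. It is concentrated in degree zero and is unitary, possibly zero \cite{V2}.
\end{enumerate}

\subsection{Tempered representations}\label{s.temp}
Suppose $pq>0$. Replace two basis vectors $e,e'$ of signs $+,-$ by $(e+e')/\sqrt2$ and $(e-e')/\sqrt2$, and number these $1$ and $n$. The lower triangular subalgebra $\pb$ with blocks $1,n-2,1$ then comes from a real parabolic subgroup with Levi factor $\C^\times\times\U(p-1,q-1)$. For $\alpha,\beta\in\C$ with $\alpha+\beta\in\Z$, let $I(\alpha,\beta;Z)$ be the normalized induction of $z^\alpha\bar z^{-\beta}\boxtimes Z$ from this subgroup. For a sequence $\xi$ of such pairs $(\alpha,\beta)$, let $I(\xi;Z)$ be the iterated induction.

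The representations of $\U(p,q)$ that can occur in $\omega$ have weights in $\half m+\Z$, and we consider only these. Put
\[
\Lambda=\half{k-1}+\Z .
\]
By \cite{KZ} (see also \cite[\S3.4]{I}), the irreducible tempered ones are the modules $I(\xi;[w])$, where $w$ is a reduced word with values in $\Lambda$ and every pair $(\alpha,\beta)$ in $\xi$ is unitary with $\alpha\notin\Lambda$. For fixed $\xi$, different words give inequivalent representations. The same holds for $\U(r,s)$, with the same coset $\Lambda$.

\subsection{Regular integral infinitesimal character}\label{s.clans}
Fix $\lam_1>\dots>\lam_n$ in $\Lambda$. A \emph{clan} $\gamma$ consists of disjoint two-element subsets of $\{1,\dots,n\}$, called arcs, together with a sign at each remaining position. It gives a standard module $X_\gamma=I(\xi;[w])$, where the arcs $\{i<j\}$ supply the pairs $(\lam_j,\lam_i)$ and the signed positions supply $w$. The Langlands quotients $\pi_\gamma$ exhaust the irreducible modules with this infinitesimal character.

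Clans also parametrize the $K_\C$-orbits on the flag variety \cite{Y}, and all stabilizers are connected. Let $\le$ be the closure order and $\ell(\gamma)$ the dimension of the orbit. For fixed $(p,q)$, the number $\ell(\gamma)$ depends only on the set of arcs.
\begin{enumerate}
\item[(K1)] In the Grothendieck group,
\[
\pi_\gamma=\sum_{\gamma'\le\gamma}(-1)^{\ell(\gamma)-\ell(\gamma')}P_{\gamma',\gamma}(1)\,X_{\gamma'},
\]
where $P_{\gamma',\gamma}(1)>0$ and $P_{\gamma,\gamma}=1$ \cite{LV,V1}.
\item[(K2)] For an initial or final interval $J$ of $\{1,\dots,n\}$, let $N_\pm(\gamma,J)$ be the number of signs $\pm$ in $J$ plus the number of arcs contained in $J$. If $\gamma'\le\gamma$, then $N_\pm(\gamma',J)\ge N_\pm(\gamma,J)$. Replacing an arc by two opposite signs, in either order, gives a smaller clan \cite{Y,W}.
\item[(K3)] The class of $I(\xi;Z)$ does not change if the pairs are permuted or some $(\alpha,\beta)$ is replaced by $(\beta,\alpha)$. If the values of $A,\gamma,B$ are strictly decreasing in this order, then $[A]\times X_\gamma\times[B]$ has the class of the standard module of the concatenated clan \cite[Chapter XI]{KV}.
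\end{enumerate}

\section{Theta liftings}\label{s.theta}

\subsection{The Fock model}
Let $\WW$ be the Weyl algebra with generators $x_{ia},\partial_{ia}$ for $1\le i\le n$ and $1\le a\le m$. The formulas
\begin{equation}\label{moment}
E_{ij}=\sum_ax_{ia}\partial_{ja}+\half m\delta_{ij},\qquad
E'_{ab}=\sum_ix_{ia}\partial_{ib}+\half n\delta_{ab}
\end{equation}
define commuting actions of $\g$ and $\g'$ on every $\WW$-module. The Fock model $\omega$ is the simple $\WW$-module generated by a vacuum vector, which is killed by $\partial_{ia}$ if $\ep_i=\ep'_a$ and by $x_{ia}$ otherwise. This is the normalization of \cite{P}. It differs from that of \cite{At} by determinant twists; see \cite[\S3.3]{At}.

Let $\omega^C$ be $\omega$ with only the action of $\g$ twisted. For a module or complex $Z$, and $c\in\half1\Z$, put
\[
T_{r,s}(Z)=\CH(\g,K;\omega^C\otimes Z),\qquad
T^c_{r,s}(Z)=T_{r,s}(Z\otimes{\det}^{-c})\otimes{\det}^c .
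\]
These are zero by convention if $r<0$ or $s<0$. When we write $T^c_{r,s}(Z)$, the weights of $Z$ are understood to lie in $c+\half m+\Z$. For irreducible $\pi$ we have $H_iT_{r,s}(\pi)=\Theta^i_{r,s}(\pi)$.

The automorphism $x\mapsto\partial$, $\partial\mapsto-x$ of $\WW$ sends $E_{ij}$ to $-E_{ji}$ and $E'_{ab}$ to $-E'_{ba}$. Its effect on $\omega$ is to reverse all the signs $\ep'_a$. Hence
\begin{equation}\label{mirror}
T_{r,s}(Z)^C\simeq T_{s,r}(Z^C),
\end{equation}
where $\U(r,s)$ is identified with $\U(s,r)$ by reversing signs.

The next lemma is part of the correspondence of infinitesimal characters \cite{Pr}.

\begin{lem}\label{chain}
Let $k>0$. If $Z$ has an infinitesimal character that does not contain all of $c+\half{k-1},c+\half{k-3},\dots,c-\half{k-1}$, then $T^c_{r,s}(Z)\simeq0$.
\end{lem}
\begin{proof}
We may take $c=0$. The faithful $\WW$-module $\C[x_{ia}]$ is a sum of irreducible $\g$-modules whose highest weights end in $k$ entries equal to $m/2$. Their infinitesimal characters all contain the given numbers. So some central element of $U(\g)$ maps to zero in $\WW$ and acts invertibly on $Z$. Transposition fixes the centre of $U(\g)$, so Wigner's lemma gives the assertion.
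\end{proof}

\subsection{Induction principle for $\theta$-stable parabolic subalgebras}

\begin{prop}\label{stable}
Let $(\lam,\ep)\times Z$ be a complex for $\U(p,q)$. Put $(r',s',d)=(r-1,s,q-r)$ if $\ep=+$, and $(r',s',d)=(r,s-1,p-s)$ if $\ep=-$.
\begin{enumerate}
\item If $\lam>c+\half{k-1}$, then $T^c_{r,s}((\lam,\ep)\times Z)\simeq(\lam,\ep)\times T^c_{r',s'}(Z)$.
\item If $\lam=c+\half{k-1}$, there is a distinguished triangle
\[
T^{c-1/2}_{r,s}(Z)[d]\longrightarrow T^c_{r,s}((\lam,\ep)\times Z)\longrightarrow(\lam,\ep)\times T^c_{r',s'}(Z)\longrightarrow .
\]
\item If $\lam<c-\half{k-1}$, then $T^c(Z\times(\lam,\ep))\simeq T^c(Z)\times(\lam,-\ep)$, with the evident signatures. If $\lam=c-\half{k-1}$, there is a triangle as in \textup{(2)} with these two terms, whose first term is a shift of $T^{c+1/2}_{r,s}(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (3) follows from (1) and (2) by \eqref{mirror}. Reversing all signs on both sides does not change $\omega$, so we may assume that $c=0$ and $\ep=+$. Let $(\g_0,K_0)$ be the pair acting on $Z$, and let $\qb$ have blocks $1,n-1$. For a $\WW$-module $Y$, put
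\[
B(Y)=\CH\big(\qb,\U(1)\times K_0;\,Y^C\otimes(\C_{\lam+(n-1)/2}\boxtimes Z\otimes{\det}^{-1/2})\big).
\]
By (F1), $T_{r,s}((\lam,+)\times Z)\simeq B(\omega)[1-p]$.

To compute $B(Y)$, we first form the Koszul complex $\bigwedge\ub\otimes Y^C$ of the commuting operators $E_{1j}$, $j>1$. In Koszul degree $\nu$ we keep only the part of $Y$ on which
\begin{equation}\label{weight}
E_{11}=\lam+\half{n-1}-\nu\qquad(0\le\nu\le n-1).
\end{equation}
We then tensor with $Z\otimes\det^{-1/2}$ and apply $\CH(\g_0,K_0;-)$.

Write $x_a=x_{1a}$, and let $\ep'_a=+$ for $a\le r$. Denote by $\delta(x_a,\dots,x_b)$ the module generated by a vector $\delta$ that is killed by $x_a,\dots,x_b$. Then
\[
\omega=\C[x_1,\dots,x_r]\otimes\delta(x_{r+1},\dots,x_m)\otimes\omega_0,
\]
where $\omega_0$ is the Fock model for the rows $2,\dots,n$. Put
\[
Y^0=\delta(x_1,\dots,x_m)\otimes\omega_0,\qquad
Y^1=\C[x_1^{\pm1}]\otimes\delta(x_2,\dots,x_m)\otimes\omega_0,
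\]
with $Y^1=0$ if $r=0$. Let $\LP'$ be the Bernstein functor from $\U(1)\times\U(r-1)\times\U(s)$ to $K'$.

\emph{Step 1. There is a distinguished triangle}
\begin{equation}\label{triangle}
Y^0[-r]\longrightarrow\omega\longrightarrow\LP'(Y^1)[1-r]\longrightarrow .
\end{equation}
For $r=0$ this says $\omega=Y^0$. For $r=1$ it comes from the exact sequence $0\to\omega\to Y^1\to Y^0\to0$.

Let $r\ge2$. The group $K'$ acts locally finitely on $\WW$. Applying (F2) to the action map $\WW\otimes Y^1\to Y^1$ makes $\Pi'_j(Y^1)$ a $\WW$-module, on which $\g\oplus\g'$ still acts by \eqref{moment}. Moreover,
\[
\Pi'_j(Y^1)=\Pi_j(Y_+)\otimes\delta(x_{r+1},\dots,x_m)\otimes\omega_0,\qquad Y_+=\C[x_1^{\pm1}]\otimes\delta(x_2,\dots,x_r),
\]
where $\Pi_j$ now refers to $\U(1)\times\U(r-1)\subset\U(r)$.

Grade $Y_+$ by the eigenvalue $l$ of $\sum_{a\le r}x_a\partial_a$. The piece of degree $l$ is the generalized Verma module of $\mathfrak{gl}_r$ generated by $x_1^{l+r-1}\delta$. By the Bott--Borel--Weil theorem, $\Pi_j$ of this piece is:
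\begin{itemize}
\item the degree $l$ part of $\C[x_1,\dots,x_r]$, if $l\ge0$ and $j=r-1$;
\item the degree $l$ part of $\delta(x_1,\dots,x_r)$, if $l\le-r$ and $j=0$;
\item zero otherwise.
\end{itemize}
Thus $\Pi_{r-1}(Y_+)$ contains a nonzero vector of degree $0$ killed by all $\partial_a$. This vector generates a copy of $\C[x_1,\dots,x_r]$, which is the whole module by a dimension count. Likewise $\Pi_0(Y_+)\cong\delta(x_1,\dots,x_r)$. So $\LP'(Y^1)$ has homology $\omega$ in degree $r-1$ and $Y^0$ in degree $0$, and truncation gives \eqref{triangle}.

\emph{Step 2. The term $Y^0$.}
The eigenvalues of $E_{11}$ on $Y^0$ are at most $-m/2$. The value $-m/2$ occurs exactly on $\C\delta\otimes\omega_0$, and $\g'$ acts on $\delta$ by $\det^{-1/2}$. If $\lam>\half{k-1}$, condition \eqref{weight} cannot hold, so $B(Y^0)=0$. If $\lam=\half{k-1}$, it holds only for $\nu=n-1$ and on $\C\delta\otimes\omega_0$. Since $\g_0$ acts on $\bigwedge^{n-1}\ub$ by $\det$, we get
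\[
B(Y^0)=T^{-1/2}_{r,s}(Z)[n-1].
\]

\emph{Step 3. The term $Y^1$.}
Let $r\ge1$, and let $\qb'\subset\g'$ have blocks $1,m-1$, with Levi factor $\C E'_{11}\oplus\g'_0$. The module $\C[x_1^{\pm1}]\otimes\delta(x_2,\dots,x_m)$ is generated freely from $\C[x_1^{\pm1}]\delta$ by the operators $x_1\partial_a$, $a>1$. Hence
\[
Y^1=U(\g')\otimes_{\qb'}Y^2,\qquad Y^2=\C[x_1^{\pm1}]\delta\otimes\omega_0 .
\]
The subspace $Y^2$ is stable under $E_{11}$, $\g_0$ and the $E_{1j}$, and on it $E_{1j}=x_1\partial_{j1}$.

Write $\omega_0=\omega_{\rm col}\otimes\omega_{00}$, where $\omega_{\rm col}$ involves the variables $x_{j1}$, $j>1$. Then $\omega_{00}$ is the Fock model for $(\U(p-1,q),\U(r-1,s))$. On its own variable, $\partial_{j1}$ is surjective with one-dimensional kernel if $\ep_j=+$, and injective with one-dimensional cokernel if $\ep_j=-$. As $x_1$ is invertible, the Koszul homology of $Y^2$ is concentrated in degree $p-1$, where it equals
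\[
\C[x_1^{\pm1}]\delta\otimes\C v\otimes\omega_{00}.
\]
Here $v$ is the class of the vacuum of $\omega_{\rm col}$ tensored with $\bigwedge_{j>1,\,\ep_j=+}E_{j1}$.

The algebra $\g_0$ acts on $v$ by $\det^{1/2}$, which cancels the twist on $Z$. The algebra $\g'_0$ acts on $\C[x_1^{\pm1}]\delta$ by $\det^{-1/2}$. For $a>1$, the element $E'_{a1}$ acts on $Y^2$ by $\sum_{j>1}x_{ja}\partial_{j1}$, hence by zero on homology. Finally, $E_{11}$ acts on $x_1^e\delta$ by $e+1-\half m$. So \eqref{weight} with $\nu=p-1$ selects $e=\lam+\half{m+n-1}-p$, and then $E'_{11}$ acts by
\[
e+\half12+\half{p-1-q}=\lam+\half{m-1}.
\]
Therefore
\[
B(Y^1)\simeq U(\g')\otimes_{\qb'}\big(\C_{\lam+(m-1)/2}\boxtimes T_{r-1,s}(Z)\otimes{\det}^{-1/2}\big)[p-1].
\]

Now apply $B(-)[1-p]$ to \eqref{triangle} and use (F3). The third term becomes $(\lam,+)\times T_{r-1,s}(Z)$. The first becomes $0$ in case (1). In case (2) it becomes $T^{-1/2}_{r,s}(Z)[n-p-r]$, and $n-p-r=q-r$.
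\end{proof}

\subsection{Induction principle for real parabolic subgroups}

\begin{prop}\label{real}
Put $d_1=\alpha+\half{k-1}$ and $d_2=-\beta+\half{k-1}$, and assume that $d_1,d_2$ are not both in $\Z_{\ge0}$. Then for every module $Z$ of finite length and every $i$,
\[
H_iT_{r,s}(I(\alpha,\beta;Z))\cong I(\alpha,\beta;H_iT_{r-1,s-1}(Z)).
\]
\end{prop}

\begin{proof}
Use the basis of \S\ref{s.temp}. The change of basis is orthogonal, so it preserves \eqref{moment} and the twist $C$. Let $(\g_0,K_0)$ act on $Z$, let $\nb$ be the nilradical of $\pb$, and put
\[
X=\C_{\alpha+(n-1)/2}\boxtimes Z\boxtimes\C_{\beta-(n-1)/2}.
\]
Since $\g=\kk+\pb$, we have $I(\alpha,\beta;Z)\simeq\LP(U(\g)\otimes_{\pb}X)$. By (F1), we must compute $\CH(\pb,\U(1)\times K_0;\omega^C\otimes X)$.

Put $y_a=x_{1a}$, $z_a=\partial_{na}$, $f=\sum_a\ep'_ay_az_a$ and $h=\sum_ay_az_a$. The relations satisfied by the vacuum show that
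\[
\omega=\C[y,z]e^{-f}\otimes\omega_0,
\]
where $\partial_{1a}=\partial/\partial y_a$, $x_{na}=-\partial/\partial z_a$, and $\omega_0$ involves the rows $1<j<n$. Let $D_y,D_z$ be the Euler operators. Then
\[
E_{11}=D_y+\half m,\quad E_{nn}=-D_z-\half m,\quad
E_{1j}=\sum_ay_a\partial_{ja},\quad E_{jn}=\sum_ax_{ja}z_a,\quad E_{1n}=h .
\]
Our complex is obtained from $\CH(\nb;\omega^C\otimes X)$ in three operations: take the kernel of $E_{11}+E_{nn}$, form the cone of $E_{11}$, and apply $\CH(\g_0,K_0;-)$. The $(E_{11},E_{nn})$-weights of $\bigwedge\nb$ have the form $(-j_1,j_2)$ with $j_1,j_2\ge0$. On the corresponding term, $-E_{11}$ and $E_{nn}$ act by $D_y-d_1'$ and $D_z-d_2'$, where $d'_\mu=d_\mu-j_\mu$. Again $d'_1,d'_2$ are not both in $\Z_{\ge0}$.

\emph{Step 1. The cone of $E_{11}$.}
Let $\varphi$ be a polynomial of bidegree $(i_1,i_2)$ with $i_1-i_2=d'_1-d'_2$. Then $i_1-d'_1\notin\Z_{\le0}$, and
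\[
(D_y-d'_1)(\varphi e^{-f})=(i_1-d'_1)\varphi e^{-f}-f\varphi e^{-f}.
\]
So $D_y-d'_1$ is injective on the span of such vectors, and its cokernel is a direct limit under multiplication by $f$. The map
\[
\varphi e^{-f}\longmapsto\Gamma(i_1-d'_1)\,\varphi f^{d'_1-i_1}
\]
identifies this cokernel with the part of bidegree $(d'_1,d'_2)$ of $R=\C[y,z,f^{-1}]f^{d_1}$. These maps commute with multiplication by $y_a$ and $z_a$. They also commute with the vector fields $y_a\partial/\partial y_b-z_b\,\partial/\partial z_a$ by which $\g'$ acts, because $\Gamma(u+1)=u\Gamma(u)$. Thus the cone is quasi-isomorphic to the part of $\CH(\nb;(R\otimes\omega_0)^C\otimes X)$ killed by both $E_{11}$ and $E_{nn}$.

\emph{Step 2. The homology of $\nb$.}
If $rs=0$, then $f=\pm h$. So either $R=0$ or the centre of $\nb$ acts invertibly, and the complex is acyclic, as required.

Let $rs>0$. Then $h$ acts injectively on $R$. We may therefore pass to the Koszul complex of the commuting operators $E_{1j},E_{jn}$ on $(R/hR)\otimes\omega_0$. Choose a basis for $\U(r,s)$ as in \S\ref{s.temp}. Let $o$ be the point with $y_1=z_m=1$ and all other coordinates zero, so that $h(o)=0$ and $f(o)=1$.

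The group $K'_\C$ acts transitively on $\{h=0,\,f\neq0\}/(\C^\times)^2$, and the stabilizer of $o$ is the complexification of $M'=\U(1)\times K'_0$. The Koszul differential is linear over the functions on this affine variety. So the complex is obtained from its fibre at $o$ by the exact functor $\mathrm{Ind}_{M'}^{K'}$.

The fibre is the Koszul complex of the operators $\partial_{j1},x_{jm}$ on $\omega_0$. The factor of $\omega_0$ belonging to the columns $1$ and $m$ is free of rank one over $\C[\partial_{j1},x_{jm}]$. Hence the homology is concentrated in degree zero, where it is $\mathrm{Ind}_{M'}^{K'}\omega_{00}$. Here $\omega_{00}$ is the Fock model for $(\U(p-1,q-1),\U(r-1,s-1))$, and we omit the tensor factor $Z$.

\emph{Step 3. The action of $\g'$.}
Evaluation at $o$ maps this homology to $\omega_{00}$, compatibly with $\g_0$ and $\g'_0$. It kills the image of $\nb'$. Indeed, the vector fields of $\nb'$ vanish at $o$, and $\nb'$ maps $\omega_0$ into the images of the $\partial_{j1}$ and $x_{jm}$. The elements $E'_{11}$ and $E'_{mm}$ act through the scalars
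\[
d_1-\half{n-2}=\alpha-\half{m-1},\qquad -d_2+\half{n-2}=\beta+\half{m-1}.
\]
Frobenius reciprocity now gives a $(\g',K')$-map to $I(\alpha,\beta;\omega_{00})$, which is bijective by Step 2. Finally, $I(\alpha,\beta;-)$ is exact and commutes with $\CH(\g_0,K_0;-)$ and with tensoring by $Z$.
\end{proof}

\section{Definitions and main results}\label{s.main}

\subsection{Definition}
Let $\pi=I(\xi;[w])$ be tempered, as in \S\ref{s.temp}.

\begin{defi}\label{def}
Suppose $k>0$. Write $w=w_+w_1\cdots w_kw_-$, where $w_t$ is the level of value $\half{k+1}-t$. Let $n_t$ be the length of $w_t$. Assume that all $n_t$ are positive, and define $\EE$ and $\OO$ as in Theorem \ref{intro.main}.
\begin{enumerate}
\item Let $D$ be the sum of the signs in $w_+$ minus the sum of the signs in $w_-$.
\item For $S\subset\EE\cup\OO$, let $w'_t$ be $w_t$ without its first letter if $t\in S$, and without its last letter if $t\notin S$. Put
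\[
\pi_S=I(\xi;[w_+w'_1\cdots w'_k\bar w_-]).
\]
\item Let $b_t=b_t(S)$ be the sign of the letter removed from $w_t$. Put
\begin{align*}
D(S)&=D-\sum_{t\in\EE}b_t,\\
d(S)&=\#(S\cap\EE)+\#\{(t,t')\mid t<t',\ b_t\neq(-1)^{n_{t'}-1}b_{t'}\}.
\end{align*}
\end{enumerate}
\end{defi}

The $\pi_S$ are irreducible, tempered and pairwise inequivalent. The group acting on $\pi_S$ is $\U(r,s)$ with $r+s=m$ and $r-s=D(S)$. Both $D(S)$ and $d(S)$ depend only on $S\cap\EE$.

\subsection{Main result}

\begin{thm}\label{main}
Let $\pi=I(\xi;[w])$ be an irreducible tempered representation of $\U(p,q)$.
\begin{enumerate}
\item Suppose $k\le0$. Write $w=AB$, where $A$ has values $\ge0$ and $B$ has values $<0$. Then $\Theta^i_{r,s}(\pi)=0$ for $i>0$, and
\[
\Theta^0_{r,s}(\pi)\cong I(\xi;[A]\times\1\times[\bar B]).
\]
Here $\1$ is the trivial representation of the group $\U(r_0,s_0)$ that makes the total signature $(r,s)$. The right side is zero if $r_0<0$ or $s_0<0$. In all cases it is zero or irreducible.
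\item Suppose $k>0$. If some $n_t$ is zero, then $\Theta^i_{r,s}(\pi)=0$ for all $i$. Otherwise
\[
\Theta^i_{r,s}(\pi)\cong\bigoplus_{\substack{S\subset\EE\\ D(S)=r-s,\ d(S)=i}}N_S ,
\]
where $N_S$ has the composition factors $\pi_{S\cup S'}$, $S'\subset\OO$, each with multiplicity one. A family of subsets $S'\subset\OO$ indexes the composition factors of a submodule of $N_S$ if and only if it is closed under passing to larger subsets. In particular, $N_S$ has irreducible head $\pi_S$ and irreducible socle $\pi_{S\cup\OO}$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item When $k\le0$, the criterion of \cite[Theorem 4.2]{At} says when the module in (1) is nonzero.
\item In the notation of \cite{At}, the values $\lam_j$ of $w$ record the characters $\chi_V\chi_{2\lam_j}$ of good parity in the $L$-parameter, and $\ep_j=(-1)^{j-1}\eta(e_{V,2\lam_j})$. We do not use this dictionary in the proofs.
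\item For $m=0$, the theorem gives the familiar fact that a discrete series with trivial infinitesimal character has one-dimensional $(\g,K)$-homology, in degree $pq$.
\end{enumerate}
\end{rem}

\subsection{A corollary}

\begin{cor}\label{nonvan}
Let $k>0$, and suppose that all $n_t$ are positive.
\begin{enumerate}
\item $\Theta^i_{r,s}(\pi)\neq0$ if and only if some $S\subset\EE$ has $D(S)=r-s$ and $d(S)=i$.
\item Some $\Theta^i_{r,s}(\pi)$ is nonzero if and only if $|r-s-D|\le\#\EE$. For fixed $(r,s)$, the degrees that occur all have the same parity.
\item The big lift $\Theta^0_{r,s}(\pi)$ is nonzero if and only if $r-s=D(\emptyset)$ and, for all $t<t'$, the last sign of $w_t$ equals the first sign of $w_{t'}$. In that case it has length $2^{\#\OO}$, and $\theta_{r,s}(\pi)=\pi_\emptyset$.
\end{enumerate}
\end{cor}
\begin{proof}
Parts (1) and (3) are read off from the theorem. For (2), the signs $b_t$ with $t\in\EE$ can be chosen freely, and $r-s\equiv D+\#\EE\bmod2$. Changing one of these signs changes $d(S)$ by an integer congruent to $k$ modulo $2$. Two sets with the same $D(S)$ differ by an even number of such changes.
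\end{proof}

The non-vanishing condition in (3) is the case $m<n$ of Atobe's theorem, and the formula for $\theta_{r,s}(\pi)$ is Ichino's.

\subsection{Non-tempered representations}
Let $\pi=\pi_\gamma$ be as in \S\ref{s.clans}. Call a position $j$ \emph{high} if $\lam_j\ge\half{|k|+1}$, \emph{low} if $\lam_j\le-\half{|k|+1}$, and \emph{middle} otherwise. Let $D(\gamma)$ be the sum of the signs at high positions minus the sum of the signs at low positions. Put
\[
e(\gamma)=\#\{\text{arcs with exactly one high end}\}+\#\{\text{arcs with exactly one low end}\}.
\]

\begin{thm}\label{reg}
Let $\pi=\pi_\gamma$ be irreducible, with infinitesimal character $\lam_1>\dots>\lam_n$ in $\Lambda$. If $k<0$, assume that there are no middle positions. Then the following are equivalent.
\begin{enumerate}
\item $\Theta^i_{r,s}(\pi)\neq0$ for some $i$.
\item $\sum_i(-1)^i\Theta^i_{r,s}(\pi)\neq0$ in the Grothendieck group.
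\item There are exactly $\max\{0,k\}$ middle positions, and
\[
|r-s-D(\gamma)|\le e(\gamma)+\max\{0,-k\}.
\]
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}}\label{s.proof}
Every pair in $\xi$ has $\alpha\notin\Lambda$, so Proposition \ref{real} gives
\begin{equation}\label{reduce}
\Theta^i_{r,s}(\pi)\cong I(\xi;H_iT([w])).
\end{equation}
We omit signatures when they are determined by the context.

\subsection{Lifts to larger groups}
Let $k\le0$. Proposition \ref{stable} (1) removes the letters of $A$ from the left, and (3) removes those of $B$ from the right. These steps do not change $k$. For $n=0$, the Fock model is the trivial representation. Hence
\begin{equation}\label{up}
T([w])\simeq[A]\times\1\times[\bar B].
\end{equation}
By (C2) and \eqref{reduce}, the higher lifts vanish and $\Theta^0_{r,s}(\pi)$ is unitary, hence semisimple. By Howe duality it is zero or irreducible. This proves Theorem \ref{main} (1).

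\subsection{Composition factors}
Let $k\ge0$, and let $w=(\lam_1,\ep_1)\cdots(\lam_n,\ep_n)$ be a word with values in $c+\Lambda$. A \emph{deletion} is a set $J=\{j_1<\dots<j_k\}$ with $\lam_{j_t}=c+\half{k+1}-t$ for all $t$. Let $w_J$ be obtained from $w$ by omitting the letters in $J$ and reversing the signs of the letters of value less than $c-\half{k-1}$. For $i\notin J$, let $\tilde\ep_i$ be the resulting sign. Put
\[
d(J)=\sum_{j\in J}\Big(\#\{i>j\mid\ep_i=-\ep_j\}-\#\{i>j\mid i\notin J,\ \tilde\ep_i=\ep_j\}\Big).
\]

\begin{lem}\label{filt}
The complex $T^c_{r,s}([w])$ is built from the $[w_J][d(J)]$, where $J$ runs in lexicographic order over the deletions for which $w_J$ has signature $(r,s)$.
\end{lem}
\begin{proof}
For $k=0$ this is a twist of \eqref{up}. For $k>0$ we use induction on $n$.

If $\lam_1<c+\half{k-1}$, there is no deletion, and the complex is acyclic by Lemma \ref{chain}. If $\lam_1>c+\half{k-1}$, apply Proposition \ref{stable} (1).

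If $\lam_1=c+\half{k-1}$, apply Proposition \ref{stable} (2). The third term of the triangle gives the deletions with $j_1>1$. In the first term, $(c,k)$ is replaced by $(c-\half1,k-1)$. This removes the largest of the required values and keeps $c-\half{k-1}$ fixed. So the first term gives the deletions with $j_1=1$. Its shift, $q-r$ or $p-s$, is the summand $j=1$ of $d(J)$.
\end{proof}

Now let $c=0$ and $k>0$, and let $w$ be reduced. If some $n_t$ is zero, there is no deletion. Otherwise, deleting an interior letter of a level leaves two equal adjacent letters, so $[w_J]=0$ by (C1). The remaining deletions correspond to the sets $S$ of Definition \ref{def}, and $I(\xi;[w_J])=\pi_S$.

We check that $d(J)=d(S)$. Consider the summand of $d(J)$ for the letter deleted from $w_t$. A letter of $w_-$ contributes $0$. Any other later letter contributes $-b_t\ep_i$ if it is kept. If it is deleted, it contributes $1$ when $\ep_i\ne b_t$, and $0$ otherwise. The sum of the signs of $w'_{t'}$ is $0$ for odd $n_{t'}$ and $-b_{t'}$ for even $n_{t'}$.

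Hence a level $t'>t$ contributes $1$ if $b_t\neq(-1)^{n_{t'}-1}b_{t'}$, and $0$ otherwise. The level $t$ itself contributes $1$ if $t\in S\cap\EE$, and $0$ otherwise. Summing over $t$ gives $d(S)$.

The $\pi_S$ are pairwise inequivalent, so Lemma \ref{filt} and \eqref{reduce} prove the following.

\begin{prop}\label{JH}
Let $k>0$. If some $n_t$ is zero, all lifts of $\pi$ vanish. Otherwise the composition factors of $\Theta^i_{r,s}(\pi)$ are the $\pi_S$ with $S\subset\EE\cup\OO$, $D(S)=r-s$ and $d(S)=i$. Each has multiplicity one.
\end{prop}

For example, let $k=1$. If $n_1$ is even, the two composition factors lie in degrees $0$ and $1$ and belong to different signatures. If $n_1\ge3$ is odd, both lie in $\Theta^0_{r,s}(\pi)$ for one signature, and $\pi_{\{1\}}$ is a submodule.

\subsection{Non-split subquotients}

\begin{lem}\label{edge}
Let $t\in\OO$ and $S\subset(\EE\cup\OO)\setminus\{t\}$, and suppose $D(S)=r-s$. Then $\Theta^{d(S)}_{r,s}(\pi)$ has a subquotient that is a non-split extension with submodule $\pi_{S\cup\{t\}}$ and quotient $\pi_S$.
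\end{lem}
\begin{proof}
Put $c=\half{k+1}-t$. Remove the letters to the left of $w_t$ by Proposition \ref{stable} (1) and (2). Then remove those to its right by Proposition \ref{stable} (3).

As in Lemma \ref{filt}, a term survives only if exactly one end letter is deleted from each $w_{t'}$ with $t'\neq t$. The other terms vanish by Lemma \ref{chain} or by (C1). After $t-1$ deletions on the left and $k-t$ on the right, the twisting parameter is $c$ and the difference of the sizes is $1$.

Thus $T_{r,s}([w])$ is built from shifts of modules
\[
[A]\times X\times[B],\qquad X=T^c([w_t]),
\]
where $X$ is the nonzero lift of $[w_t]$ to a group of size $n_t-1$. The words $A$ and $B$ are reduced, with values $>c$ and $<c$ respectively. Different terms have different pairs $(A,B)$.

By the case $k=1$ above, $X$ is a module of length two. Its submodule is obtained by deleting the first letter of $w_t$, and its quotient by deleting the last. So every $I(\xi;[A]\times X\times[B])$ has length two, and no two of these modules share a composition factor. They are therefore subquotients of the lifts of $\pi$, and they account for all composition factors. The one containing $\pi_S$ has submodule $\pi_{S\cup\{t\}}$ and quotient $\pi_S$.

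Finally, Propositions \ref{stable} and \ref{real}, applied with difference of sizes $1$, give
\[
I(\xi;[A]\times X\times[B])\cong H_0T^c\big(I(\xi;[A\,w_t\,\bar B])\big).
\]
Up to a twist, the right side is the big theta lift of an irreducible representation. By Howe duality it has a unique irreducible quotient, so the extension does not split.
\end{proof}

\subsection{Split subquotients}

\begin{lem}\label{split}
Let $u,u'$ be reduced words with the same values in $\Lambda$ and the same signature. Suppose that they differ in at least two levels. Put $\sigma=I(\xi;[u])$ and $\sigma'=I(\xi;[u'])$. Then every exact sequence $0\to\sigma'\to M\to\sigma\to0$ splits.
\end{lem}
\begin{proof}
We first find a lift $T^c$, to a group of the same size or of size one less, such that
\begin{equation}\label{sep}
\tau=H_0T^c(\sigma')\text{ is irreducible and tempered},\qquad H_0T^c(\sigma)=0,\qquad\Hom(H_1T^c(\sigma),\tau)=0 .
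\end{equation}

Suppose that $u$ and $u'$ differ in a level of odd length, and let $\lam$ be the largest value of such a level. Lift to a group of the same size, with $c=\lam-\half1$. The sums of the signs of value $>c$ differ for $u$ and $u'$, while the total sums agree. By \eqref{up}, $\sigma$ and $\sigma'$ therefore lift to different signatures. Choose the signature to which $\sigma'$ lifts. Then $T^c(\sigma)\simeq0$, and \eqref{sep} holds.

Otherwise $u$ and $u'$ differ only in levels of even length. Let $c$ be the value of one of these levels, and lift to a group of size one less. Choose the signature obtained by deleting the last letter of this level from $u'$. The same signature arises from $u$ by deleting the first letter of this level. By Proposition \ref{JH}, $T^c(\sigma')$ is irreducible in degree $0$ and $T^c(\sigma)$ is irreducible in degree $1$. These two modules are inequivalent, since their words differ in another level. So \eqref{sep} holds again.

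By \eqref{sep} and the long exact sequence, $H_0T^c(M)\cong\tau$. After twisting we may assume $c=0$. Let $\Theta(\tau)$ be the big lift of $\tau$ back to the group of $M$. The definitions give
\[
\Hom(H_0T(M),\tau)=\Hom\big(M,(\Theta(\tau)^C)^\vee\big).
\]
The module $\Theta(\tau)$ has $\sigma'$ as a quotient, and it is irreducible by Theorem \ref{main} (1). Hence $(\Theta(\tau)^C)^\vee\cong\sigma'$, and there is a nonzero map $M\to\sigma'$. Since $\sigma\not\cong\sigma'$, this map splits the sequence.
\end{proof}

\subsection{End of the proof}
By Proposition \ref{JH}, the module $\Theta^i_{r,s}(\pi)$ is multiplicity free. In such a module, submodules are determined by their sets of composition factors, and these sets are the lower sets of a partial order $\prec$. A non-split subquotient of length two, with submodule $\sigma'$ and quotient $\sigma$, forces $\sigma'\prec\sigma$. Conversely, every covering relation arises from such a subquotient.

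By Lemma \ref{split}, a covering relation can only join factors $\pi_S$ and $\pi_{S'}$ for which $S$ and $S'$ differ in a single element $t$. Since $D(S)=D(S')$, this element lies in $\OO$. By Lemma \ref{edge}, $\pi_{S\cup\{t\}}\prec\pi_S$ for every $t\in\OO\setminus S$.

Thus $\pi_{S'}\preceq\pi_S$ if and only if $S'\supset S$ and $S'\cap\EE=S\cap\EE$. The connected components of this order give the direct summands $N_S$, with the stated submodules. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{reg}}\label{s.reg}
If $k>0$ and there are fewer than $k$ middle positions, all three statements fail, by Lemma \ref{chain}. So assume that there are exactly $\max\{0,k\}$ middle positions. Put $l=\max\{0,-k\}$.

\subsection{Standard modules}
Fix a clan $\gamma'$. Let $\xi$ list the arcs that do not have both ends in the middle, each written as $(\alpha,\beta)$ with $\alpha<\beta$. Let $A$ and $B$ be the words formed by the high and the low signs. Let $X^0$ be the standard module formed by the middle signs and the remaining arcs. By (K3), the module
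\[
Y_{\gamma'}=I(\xi;[A]\times X^0\times[B])
\]
has the same class as $X_{\gamma'}$.

Each pair in $\xi$ satisfies the hypothesis of Proposition \ref{real}, since a failure would mean $-\half{k-1}\le\alpha<\beta\le\half{k-1}$. Together with Proposition \ref{stable}, this gives
\begin{equation}\label{std}
H_iT_{r,s}(Y_{\gamma'})\cong I\big(\xi;H_i([A]\times T_{r_0,s_0}(X^0)\times[\bar B])\big),
\qquad r_0-s_0=r-s-D(\gamma').
\end{equation}
If some arc has exactly one middle end, then $r_0+s_0<0$ and \eqref{std} vanishes. Otherwise $r_0+s_0=l$. In particular,
\begin{equation}\label{van}
T_{r,s}(Y_{\gamma'})\simeq0\qquad\text{if }|r-s-D(\gamma')|>l .
\end{equation}

For $k\le0$, $T_{r_0,s_0}(X^0)$ is the trivial representation. For $k>0$, it is the finite-dimensional complex computing the relative Lie algebra homology of $X^0$. So \eqref{std} has finite length. By induction on the closure order, so do the lifts of all $\pi_{\gamma'}$. Thus $\EP(Z)=\sum_i(-1)^iH_iT_{r,s}(Z)$ is defined and additive on the modules in question. The implication (2) $\Rightarrow$ (1) is clear.

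\subsection{Vanishing}
We prove (1) $\Rightarrow$ (3). Let $J$ be the set of high positions. The sum of the signs in $J$ is $N_+-N_-$, and the number of arcs with exactly one end in $J$ is $\#J-N_+-N_-$. The same holds for the low positions. So (K2) gives
\[
|D(\gamma')-D(\gamma)|\le e(\gamma)-e(\gamma')\qquad\text{for }\gamma'\le\gamma .
\]
If the inequality in (3) fails, then $T_{r,s}(Y_{\gamma'})\simeq0$ for all $\gamma'\le\gamma$, by \eqref{van}. By (K1), the composition factors of $Y_{\gamma'}$ are $\pi_{\gamma'}$, once, and modules attached to smaller clans. Induction on the closure order gives $T_{r,s}(\pi_{\gamma'})\simeq0$ for all $\gamma'\le\gamma$.

\subsection{Non-vanishing}
We prove (3) $\Rightarrow$ (2). Call $\gamma'$ \emph{active} if no arc has a middle end and $|r-s-D(\gamma')|\le l$.

First, $\EP(X_{\gamma'})=0$ if $\gamma'$ is not active. By the above, it remains to treat the case where $X^0$ has an arc. Then, as a module for its maximal compact subgroup, $X^0$ is induced from a subgroup that fixes a nonzero vector in $\g/\kk$. The virtual representation $\sum_i(-1)^i\bigwedge^i(\g/\kk)$ vanishes on that subgroup. Hence the homology of $X^0$ has Euler characteristic zero.

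Next, there is no cancellation among the active terms of (K1). For active $\gamma'$, let $\gamma'^\flat$ be obtained by deleting the middle positions and reversing the low signs.

If $k\ge0$, then $X^0$ is a discrete series of some $\U(p_0,q_0)$ with $p_0+q_0=k$. Theorem \ref{main} and \eqref{std} give
\[
\EP(X_{\gamma'})=(-1)^{p_0q_0}X_{\gamma'^\flat}.
\]
Active clans with the same $\gamma'^\flat$ have the same arcs and the same $(p_0,q_0)$. So their contributions to $\EP(\pi)$ have the same sign.

If $k<0$, expand the trivial representation in \eqref{std} by (K1), and apply (K3). This writes $\EP(X_{\gamma'})$ as a nonzero combination of standard modules whose clans arise from $\gamma'^\flat$ by inserting a clan of size $l$ in the middle. Different $\gamma'$ involve disjoint sets of standard modules.

Since $P_{\gamma',\gamma}(1)>0$, it follows that $\EP(\pi)\ne0$ as soon as some $\gamma'\le\gamma$ is active. To find one, use (K2) to replace every arc with a middle end by two opposite signs. An arc with exactly one middle end changes $D$ by $+1$ or $-1$, as we choose. An arc joining a high and a low position may be kept, or replaced so as to change $D$ by $+2$ or $-2$. Hence $D(\gamma')$ can take each of the values
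\[
D(\gamma)-e(\gamma),\ D(\gamma)-e(\gamma)+2,\ \dots,\ D(\gamma)+e(\gamma).
\]
These are congruent to $r-s+l$ modulo $2$. By (3), one of them lies within $l$ of $r-s$, and the corresponding clan is active. This completes the proof. \qed

\end{document}
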